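\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reach}{\rightsquigarrow}

\title{Distant Pairs in Directed Graphs:\\ Tight Bounds for Cuts and Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every simple directed graph on $n$ vertices has $O(n^2/\ell^2)$ edges whose deletion separates all pairs at distance at least $\ell$. This bound is tight. It removes the factor $\log^2(n/\ell)$ from a 2004 theorem of Varadarajan and Venkataraman, and it answers the question of Chekuri and Khanna whether the Even--Tarjan bound extends to directed multicommodity flows. The main step shows that a finite distance of at least $\ell$ forces a cut with at most $(\pi^2+o(1))/\ell^2$ edges per reachable pair that it separates. The constant $\pi^2$ is optimal.

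We also show that all routable demands have a routing whose squared path lengths have weighted sum $O(n^2)$. Both proofs adapt a maximum entropy argument that Tan and Teske introduced for completing partial metrics.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a simple directed graph on $n$ vertices with unit edge capacities, and a collection of source--sink pairs at distance at least $\ell$, how much flow can the pairs carry in total, and how many edges must be deleted to separate all of them? For one pair, Even and Tarjan~\cite{ET} showed that both answers are $O(n^2/\ell^2)$: breadth-first search from the source produces two consecutive layers with $O(n/\ell)$ vertices. This estimate is the reason for the exponent $2/3$ in the analysis of blocking flow algorithms.

Chekuri and Khanna~\cite{CK} studied the case of many pairs, which governs the greedy algorithm for edge-disjoint paths. They proved the flow bound $O(n^2/\ell^2)$ for undirected graphs. For directed graphs they obtained $O(n^4/\ell^4)$ and left the gap open. Hajiaghayi and Leighton~\cite{HL} improved the directed bound to $O(n^3/\ell^3)$. Varadarajan and Venkataraman~\cite{VV} then found a separating set of $O((n^2/\ell^2)\log^2(n/\ell))$ edges. To our knowledge, this has remained the best bound for both cuts and flows, leaving the following question unanswered:

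\begin{center}
\emph{Does the Even--Tarjan bound hold for arbitrarily many pairs in a directed graph?}
\end{center}

Different sources give different layerings, so the argument for one pair does not apply. Nor does one cut split the problem into independent parts, since paths can still cross it in the opposite direction. Moreover, directed multicommodity flows and cuts can differ by a polynomial factor~\cite{ChK}, so a flow bound does not by itself give a cut bound.

We answer the question affirmatively, using an idea from the work of Tan and Teske on metric testing~\cite[Section~5.3]{TT}. They bound a fractional packing of nonmetric cycles in a partial matrix by the number of unspecified entries. To do so, they replace the packing by the distribution of maximum entropy with the same edge marginals. Under that distribution, nonconsecutive pairs of vertices have at least as much entropy, on average, as consecutive pairs. Capacity constraints make the latter entropy large, and so there must be many nonconsecutive pairs. Our proofs apply this reasoning with \emph{reachable pairs} in the role of unspecified entries. They rest on two principles:
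\begin{itemize}
\item \emph{Long flows create reachable pairs.} A flow of value $t$ across $\ell$ layers forces $\Omega(t\ell^2)$ reachable pairs.
\item \emph{Unequal capacities locate a cut.} If capacities grow suitably toward the first and last layers, then a minimum cut separates enough of these pairs to pay for its edges.
\end{itemize}
A pair can be disconnected only once, and there are fewer than $n^2$ pairs. Repeatedly deleting such cuts therefore gives the bound.

\subsection{Our results}

Let $R(G)<n^2$ be the number of ordered pairs $(u,v)$ of distinct vertices such that $v$ is reachable from $u$.

\begin{theorem}[Separating distant pairs]\label{thm:cut}
For every simple digraph $G$ on $n$ vertices and every integer $\ell\ge1$, one can delete at most
$$
\bigl(\pi^2+O(\ell^{-1/3})\bigr)\frac{R(G)}{\ell^2}=O\!\left(\frac{n^2}{\ell^2}\right)
$$
edges so that every finite distance in the remaining digraph is less than $\ell$. In particular, these edges separate all pairs at distance at least $\ell$ in $G$. They can be found in deterministic polynomial time.
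\end{theorem}

\paragraph{A sharp sparse cut theorem.}
For a vertex set $S$, let $e(S)$ count the edges leaving $S$. Let $r(S)$ count the pairs $(u,v)$ with $u\in S$ and $v\notin S$ such that $v$ is reachable from $u$. Theorem~\ref{thm:cut} follows by iterating the next statement.

\begin{theorem}[Sparse cuts]\label{thm:sparse}
If a simple digraph has two vertices at finite distance at least $\ell\ge1$, then one can find in polynomial time a set $S$ with $r(S)>0$ and
$$
e(S)\le\frac{\pi^2+O(\ell^{-1/3})}{\ell^2}\,r(S).
$$
The constant $\pi^2$ cannot be decreased, even for acyclic digraphs.
\end{theorem}

\paragraph{Short routings.}
For flows we prove an inequality that needs no assumption on distances. Here $|P|$ is the number of edges of a path $P$, and $z(P)$ is the flow that it carries.

\begin{theorem}[Second moment of path lengths]\label{thm:flow}
Suppose that a set of demands can be routed fractionally in a simple digraph $G$ with unit capacities. Then some routing $z$ of minimum total length satisfies
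$$
\sum_P z(P)\binom{|P|}{2}\le4R(G).
$$
In particular, pairs at distance at least $\ell\ge2$ can carry total flow at most $8n^2/(\ell(\ell-1))$.
\end{theorem}

Table~\ref{tab:bounds} compares these results with earlier bounds. As consequences, we show that the greedy algorithm for directed edge-disjoint paths has ratio $O(n^{2/3})$, matching the lower bound for that algorithm in~\cite{CK}, and that routable demands of total value $t$ can be routed with total length $O(n\sqrt t)$.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Setting & Bound & Source\\
\hline
One pair & $O(n^2/\ell^2)$ & \cite{ET}\\
Many pairs, undirected & $O(n^2/\ell^2)$ & \cite{CK}\\
\hline
Many pairs, direct & $O(n^4/\ell^4)$ & \cite{CK}\\
& $O(n^3/\ell^3)$ & \cite{HL}\\
& $O((n^2/\ell^2)\log^2(n/\ell))$ & \cite{VV}\\
& $\Theta(n^2/\ell^2)$ & Theorems~\ref{thm:cut}, \ref{thm:flow} and Proposition~\ref{prop:tight}\\
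\hline
\end{tabular}
\caption{The largest total flow between pairs at distance at least $\ell$. The bounds of \cite{ET}, \cite{VV} and this paper also hold for the minimum size of a separating edge set.}
\label{tab:bounds}
\end{table}

\subsection{Related work, and comparison with our results}

The closest earlier result is that of Varadarajan and Venkataraman~\cite{VV}. Kortsarts, Kortsarz, and Nutov~\cite{KKN} gave a greedy $\widetilde O(n^{2/3}/\mathrm{opt}^{1/3})$-approximation for directed multicut with unit costs. Corollary~\ref{cor:multicut} obtains this ratio without logarithms. Bounds on the directed flow--cut gap, including the recent work of Bodwin and Samborska~\cite{BS}, compare a cut with the fractional optimum. The gap is polynomial in general~\cite{ChK}, whereas our cut and flow bounds agree up to a constant factor. We do not claim as new the device of charging deleted edges to the pairs that they disconnect.

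Fox, Keevash, and Sudakov~\cite{FKS} showed that a digraph with $\gamma$ nonadjacent pairs and no directed cycle of length at most $\ell$ can be made acyclic by deleting $O(\gamma/\ell^2)$ edges. Their argument avoids logarithms by growing a ball inside a strong component, where every pair is reachable. Our capacity profile is modeled on their growth recurrence. The entropy inequality allows us to use such a profile when reachability is sparse and irregular, as it may be in an acyclic digraph.

Galil and Yu~\cite{GY} and Karger and Levine~\cite{KL} proved bounds of order $n\sqrt t$ on the length of a single-commodity flow of value $t$ in a simple graph. For edge-disjoint \emph{unique} shortest paths, a bound like Theorem~\ref{thm:flow} is elementary, because no ordered pair of vertices lies on two of the paths. Consistency arguments of this kind are familiar from distance preservers~\cite{CE}. Capacities prevent consistent tie-breaking, and we use conditional independence in its place.

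That conditional independence, and its use to compare entropies of pairs, come from Tan and Teske~\cite{TT}. Their inequality concerns cycles of one fixed length. The new steps here are the weighted minimum cut, the treatment of its boundary layers, and a comparison that handles paths of all lengths at once.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and introduces robust digraphs. Section~\ref{sec:cut} constructs sparse cuts and deduces Theorem~\ref{thm:cut}. Section~\ref{sec:flow}, which can be read independently of Section~\ref{sec:cut}, proves Theorem~\ref{thm:flow}. Section~\ref{sec:consequences} contains the matching examples and the algorithmic consequences.

\section{Preliminaries}\label{sec:prelim}

All digraphs $G=(V,E)$ are finite and simple. Thus loops and parallel edges are excluded, but $uv$ and $vu$ may both be edges. Paths are directed and have no repeated vertices. We write $u\reach v$ if there is a path, possibly trivial, from $u$ to $v$. For vertex sets $X,Y$, let $\dist(X,Y)$ be the least number of edges on a path from $X$ to $Y$. For disjoint $X,Y$, put
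$$
r(X,Y)=|\{(u,v)\in X\times Y:u\reach v\}|,
$$
so that $r(S)=r(S,V\setminus S)$. We always have $e(S)\le r(S)$. Deleting the edges leaving $S$ decreases $R(G)$ by at least $r(S)$.

\subsection*{Robustness and convex sets}

\begin{definition}[Robustness]
A digraph is \emph{$\kappa$-robust} if $e(S)\ge\kappa\,r(S)$ for every vertex set $S$.
\end{definition}

A set $W\subseteq V$ is \emph{convex} if every walk with both ends in $W$ stays in $W$. Distances between vertices of $W$ are then the same in $G[W]$ as in $G$. For any $u,v$, the interval $W(u,v)=\{x:u\reach x\reach v\}$ is convex.

\begin{lemma}\label{lem:convex}
Let $W$ be convex and $S\subseteq W$. Let $S^+$ consist of $S$ and all vertices outside $W$ that are reachable from $W$. Then $e_G(S^+)=e_{G[W]}(S)$ and $r_G(S^+)\ge r_{G[W]}(S)$. In particular, if $G$ is $\kappa$-robust, then so is $G[W]$.
\end{lemma}

\begin{proof}
Let $xy$ be an edge leaving $S^+$. Since $y$ is reachable from $W$, we have $y\in W\setminus S$. Since $x$ is reachable from $W$ and reaches $y$, convexity gives $x\in W$, and hence $x\in S$. The edges leaving $S^+$ are therefore exactly those from $S$ to $W\setminus S$. Every pair counted by $r_{G[W]}(S)$ is also counted by $r_G(S^+)$.
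\end{proof}

\subsection*{Entropy}

Logarithms have base $2$. We write $H$ for Shannon entropy and $I(A;B)=H(A)+H(B)-H(A,B)$ for mutual information. We use the following standard facts~\cite{CT}. A variable taking at most $N$ values has entropy at most $\log N$. A variable taking each value with probability at most $p$ has entropy at least $\log(1/p)$. Mutual information is nonnegative, and vanishes only for independent variables. Finally, if $A,B,C$ form a Markov chain, then $I(A;C)\le\min\{I(A;B),I(B;C)\}$.

\section{Sparse cuts: Proof of Theorems~\ref{thm:cut} and~\ref{thm:sparse}}\label{sec:cut}

We first use entropy to compare a weighted minimum cut with the reachable pairs that it separates (Lemma~\ref{lem:weighted}). The comparison has an additive error, caused by the first and last layers. We then choose weights that give the constant $\pi^2$ and make the error small (Lemma~\ref{lem:profile}). Finally, we show that a robust digraph contains a convex set in which this error is negligible (Lemma~\ref{lem:dense}).

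\subsection{Weighted minimum cuts via path entropy}

The following is a counterpart for paths of the cyclic entropy inequality in~\cite{TT}.

\begin{lemma}[Path entropy inequality]\label{lem:entropy}
Let $A,B,C,D$ be finite-valued random variables. There are variables $A',B',C',D'$ such that $(A',B')$, $(B',C')$, $(C',D')$ have the same distributions as $(A,B)$, $(B,C)$, $(C,D)$, respectively, and
$$
H(A',C')+H(B',D')\ge H(A,B)+H(C,D).
$$
\end{lemma}

\begin{proof}
Take the Markov chain $A',B',C',D'$ with the three prescribed marginals; this is the distribution of maximum entropy with those marginals. We have $I(A';C')\le I(A;B)$ and $I(B';D')\le I(C;D)$. Hence
\begin{align*}
H(A',C')+H(B',D')&\ge H(A)+H(C)-I(A;B)+H(B)+H(D)-I(C;D)\\
&=H(A,B)+H(C,D).\qedhere
\end{align*}
\end{proof}

\begin{definition}[Profile]
A \emph{$\kappa$-profile} of length $m\ge3$ is a sequence of positive numbers $w_0,\ldots,w_{m-1}$ with
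$$
w_i^2\le\kappa\Bigl(\sum_{j<i}w_j\Bigr)\Bigl(\sum_{k>i}w_k\Bigr)
\qquad(1\le i\le m-2).
$$
Its \emph{boundary ratio} is $\max\{w_0,w_{m-1}\}/\max_j w_j$.
\end{definition}

\begin{lemma}[Weighted minimum cut]\label{lem:weighted}
Let $w$ be a $\kappa$-profile of length $m$ and boundary ratio $\beta$. Let $X,Y$ be nonempty vertex sets in an $n$-vertex digraph, with $\dist(X,Y)\ge m$. Then there is a set $S$ with $X\subseteq S\subseteq V\setminus Y$ and
$$
e(S)\le\kappa\,r(S)+\beta^2n^2.
$$
\end{lemma}

\begin{proof}
Put $V_j=\{v:\dist(X,v)=j\}$. For $0\le j\le m-1$, say that an edge from $V_j$ to $V_{j+1}$ has \emph{level} $j$, and give it capacity $w_j^{-2}$. Give all other edges infinite capacity. Let $\Phi$ be the maximum flow value from $X$ to $Y$. The edges of any one level separate $X$ from $Y$, so
\begin{equation}\label{eq:value}
\Phi\le n^2/\max_j w_j^2.
\end{equation}

Let $S$ be the source side of a minimum cut, and take a maximum flow consisting of paths from $X$ to $Y$. Every edge leaving $S$ has a level and is saturated, and no flow enters $S$. Thus each flow path leaves $S$ exactly once and does not return. If $q_i$ is the amount of flow that leaves $S$ on edges of level $i$, then
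\begin{equation}\label{eq:cost}
\sum_i q_i=\Phi,\qquad e(S)=\sum_i q_iw_i^2.
\end{equation}

For $0\le j<k\le m$, put $N_{j,k}=r(V_j\cap S,\,V_k\setminus S)$. These numbers count disjoint sets of pairs, so their sum is at most $r(S)$. We claim that for $0\le j<k\le m-1$,
\begin{equation}\label{eq:pairs}
\sqrt{N_{j,k}N_{j+1,k+1}}\ge t_{j,k}\,w_jw_k,
\qquad\text{where}\quad t_{j,k}=\sum_{j<i<k}q_i.
\end{equation}

Assume $t_{j,k}>0$. Among the flow paths that leave $S$ at a level $i$ with $j<i<k$, choose one with probability proportional to its flow. Distance from $X$ increases by at most one along an edge. The part of the path inside $S$ runs from $V_0$ to $V_i$, so it contains an edge of level $j$; let $AB$ be the first one. The part outside $S$ runs from $V_{i+1}$ to $Y$, so it contains an edge of level $k$; let $CD$ be the first one. By the capacity constraints, $(A,B)$ takes each value with probability at most $1/(t_{j,k}w_j^2)$. The same holds for $(C,D)$ with $w_k$ in place of $w_j$. Consequently,
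$$
H(A,B)+H(C,D)\ge2\log(t_{j,k}w_jw_k).
$$

Apply Lemma~\ref{lem:entropy}. Since the three marginals are preserved, with probability one $A'B'$ is an edge of level $j$ inside $S$, $C'D'$ is an edge of level $k$ outside $S$, and $B'\reach C'$. Therefore $(A',C')$ takes at most $N_{j,k}$ values, and $(B',D')$ takes at most $N_{j+1,k+1}$ values. This proves~\eqref{eq:pairs}.

Summing over $0\le j<k\le m-1$, and using the inequality of arithmetic and geometric means, we obtain
$$
r(S)\ge\sum_{j<k}\frac{N_{j,k}+N_{j+1,k+1}}2
\ge\sum_{j<k}t_{j,k}w_jw_k
=\sum_i q_i\Bigl(\sum_{j<i}w_j\Bigr)\Bigl(\sum_{k>i}w_k\Bigr).
$$
By the definition of a profile, the terms with $1\le i\le m-2$ contribute at most $\kappa\,r(S)$ to $e(S)$ in~\eqref{eq:cost}. The other two terms contribute at most $\Phi\max\{w_0,w_{m-1}\}^2$, which is at most $\beta^2n^2$ by~\eqref{eq:value}.
\end{proof}

\subsection{A sine profile with small boundary}

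In the continuous limit, equality in the definition of a profile is attained by a sine function. We discretize this function, with a short geometric decay at each end.

\begin{lemma}\label{lem:profile}
For every sufficiently large integer $L$, there is a rational $\kappa_L$-profile of length at most $L$ and boundary ratio at most $L^{-9}$, where $\kappa_L$ is rational and $\kappa_L=(\pi^2+O(L^{-1/3}))/L^2$. Both can be computed in time polynomial in $L$.
\end{lemma}

\begin{proof}
Set $\alpha=1/(L-\lceil L^{2/3}\rceil)$ and $\xi=1/\lceil\sqrt L\rceil$. Starting from $\tau_0=L^{-6}$, define
$$
\tau_i=\min\{\tau_{i-1}+\alpha,\ (1+\xi)\tau_{i-1},\ 1/2\}
$$
until $\tau_h=1/2$. At most $1/(2\alpha)$ steps add $\alpha$, and $O(\sqrt L\log L)$ steps multiply by $1+\xi$. Hence $m=2h+2\le L$ for large $L$. Extend the sequence by $\tau_{2h-i}=1-\tau_i$. For $1\le i\le2h$,
\begin{equation}\label{eq:steps}
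0<\tau_i-\tau_{i-1}\le\min\{\alpha,\ \xi\tau_{i-1},\ \xi(1-\tau_i)\}.
\end{equation}
Indeed, for $i\le h$ the last bound follows from $\tau_{i-1}\le1/2\le1-\tau_i$, and reflection interchanges the last two bounds.

Put $\theta_i=\pi\tau_i/2$, and define
$$
w_0=\sin^2\theta_0,\qquad
w_i=\sin^2\theta_i-\sin^2\theta_{i-1}\quad(1\le i\le2h),\qquad
w_{2h+1}=\cos^2\theta_{2h}.
$$
These weights are positive and sum to $1$. Since $w_0=w_{m-1}\le3L^{-12}$ and $\max_jw_j\ge1/L$, the boundary ratio is at most $3L^{-11}$.

Fix $1\le i\le2h$. Then $\sum_{j<i}w_j=\sin^2\theta_{i-1}$ and $\sum_{k>i}w_k=\cos^2\theta_i$. By~\eqref{eq:steps} and concavity of the sine on $[0,\pi/2]$, we have $\sin\theta_i\le(1+\xi)\sin\theta_{i-1}$ and $\cos\theta_{i-1}\le(1+\xi)\cos\theta_i$. It follows that
\begin{align*}
w_i&=\sin(\theta_i-\theta_{i-1})\bigl(\sin\theta_i\cos\theta_{i-1}+\cos\theta_i\sin\theta_{i-1}\bigr)\\
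&\le\frac{\pi\alpha}2\bigl((1+\xi)^2+1\bigr)\sin\theta_{i-1}\cos\theta_i.
\end{align*}
Thus $w$ is a profile with parameter $(\pi\alpha/2)^2((1+\xi)^2+1)^2=(\pi^2+O(L^{-1/3}))/L^2$.

The $\tau_i$ are distinct rationals of polynomial bit length. We can therefore approximate every weight by a rational, with relative error at most $1/L$, in polynomial time. This changes the parameter and the boundary ratio by factors $1+O(1/L)$. Round the parameter up to a rational within a further factor $1+1/L$.
\end{proof}

\subsection{Dense reachability in robust digraphs}

The error in Lemma~\ref{lem:weighted} is quadratic in the number of vertices. To absorb it, we need two distant sets joined by many reachable pairs, relative to the size of a convex set that contains them.

\begin{lemma}[Dense distant sets]\label{lem:dense}
Let $0<\kappa\le1$, and let $G$ be a $\kappa$-robust digraph with vertices $s,t$ such that $4\le\ell\le\dist(s,t)<\infty$. Then there are a convex set $W$ and nonempty sets $X,Y\subseteq W$ with
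$$
\dist(X,Y)\ge\ell-3
\qquad\text{and}\qquad
r(X,Y)\ge\frac{\kappa^7}{1250}\,|W|^2.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:convex}, we may replace $G$ by $G[W(s,t)]$. Let $n$ be its number of vertices. Write $\sigma(v)=|W(v,t)|$. Every vertex now reaches $t$, so $\sigma(v)$ is the number of vertices reachable from $v$, and it bounds the out-degree of $v$.

Let $B$ be the set of out-neighbors of $s$, and let $T$ be the set of in-neighbors of $t$. Robustness applied to $\{s\}$ gives $|B|\ge\kappa(n-1)\ge\kappa n/2$. For $v\ne t$, robustness applied to $W(v,t)\setminus\{t\}$ in $G[W(v,t)]$ gives
\begin{equation}\label{eq:intoT}
|T\cap W(v,t)|\ge\kappa(\sigma(v)-1)\ge\kappa\sigma(v)/2.
\end{equation}

Set $\eta=\kappa^3/25$. Call an edge $bx$ with $b\in B$ \emph{heavy} if $\sigma(x)>\eta\sigma(b)$. We claim that some $b\in B$ has at least $\eta\sigma(b)$ heavy out-edges.

Suppose otherwise. For each integer $j\ge0$, define
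\begin{align*}
B_j&=\{b\in B:2^j\le\sigma(b)<2^{j+1}\},\\
D_j&=\{x:\ x\text{ has an in-neighbor in }B,\ \sigma(x)\le\eta2^{j+1}\},
\end{align*}
and put $S_j=B_j\cup D_j$. Every vertex of $S_j$ is within distance two of $s$, so $S_j$ is disjoint from $T\cup\{t\}$. By~\eqref{eq:intoT}, we have $r(S_j)\ge\kappa2^{j-1}|B_j|$. An edge from $B_j$ that is not heavy ends in $D_j$. Robustness therefore gives
$$
\kappa^22^{j-1}|B_j|\le e(S_j)\le\eta2^{j+1}|B_j|+\sum_{x\in D_j}\sigma(x).
$$
Divide by $2^{j+1}$ and sum over $j$. For a fixed $x$, the terms $\sigma(x)/2^{j+1}$ with $x\in D_j$ form a geometric sequence with ratio $1/2$ and first term at most $\eta$. Hence
$$
\frac{\kappa^3n}8\le\frac{\kappa^2|B|}4\le\eta|B|+2\eta n\le\frac{3\kappa^3n}{25},
$$
a contradiction. This proves the claim.

Take $b$ as in the claim. Let $W=W(b,t)$, let $X$ be the set of heads of its heavy out-edges, and let $Y=T\cap W$. Then $X\subseteq W$ and $|X|\ge\eta|W|$. By~\eqref{eq:intoT}, each vertex of $X$ reaches at least $\kappa\eta|W|/2$ vertices of $Y$. Thus $r(X,Y)\ge\kappa\eta^2|W|^2/2=\kappa^7|W|^2/1250$. Finally, $\ell\le\dist(s,t)\le2+\dist(X,Y)+1$.
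\end{proof}

\subsection{Finding and iterating a sparse cut}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $\ell\le\dist(s,t)<\infty$. If $\ell$ is bounded by an absolute constant, take $S=\{s\}$ and use $e(S)\le r(S)$. Otherwise, set $L=\ell-3$ and $\kappa=\kappa_L+\ell^{-3}$, with $\kappa_L$ from Lemma~\ref{lem:profile}. For large $\ell$ we have $\ell^{-2}\le\kappa\le1$, and $\kappa=(\pi^2+O(\ell^{-1/3}))/\ell^2$.

Suppose that $G$ is $\kappa$-robust, and take $W,X,Y$ from Lemma~\ref{lem:dense}. Apply Lemma~\ref{lem:weighted} in $G[W]$ with the profile of Lemma~\ref{lem:profile}. The resulting set $S$ contains $X$ and avoids $Y$. Hence, in $G[W]$,
$$
r(S)\ge r(X,Y)\ge\frac{|W|^2}{1250\,\ell^{14}},
$$
and
$$
e(S)\le\kappa_L\,r(S)+L^{-18}|W|^2
\le\bigl(\kappa_L+1250\,\ell^{14}L^{-18}\bigr)r(S)<\kappa\,r(S)
$$
for large $\ell$. This contradicts Lemma~\ref{lem:convex}. Some set $S$ in $G$ therefore satisfies $e(S)<\kappa\,r(S)$, and in particular $r(S)>0$.

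The argument invokes robustness for only polynomially many sets. These are $\{s\}$, the sets $W(v,t)\setminus\{t\}$, the sets $S_j$ with $2^j\le n$, and one minimum cut for each possible choice of $b$. Each is computable in polynomial time and lifts to $G$ by Lemma~\ref{lem:convex}. One of the lifted sets must satisfy $e(S)<\kappa\,r(S)$, so the algorithm checks them all.

Optimality of $\pi^2$ is proved in Proposition~\ref{prop:sine}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
While the current digraph has a finite distance of at least $\ell$, find $S$ by Theorem~\ref{thm:sparse} and delete the edges leaving it. The step deletes at most $(\pi^2+O(\ell^{-1/3}))r(S)/\ell^2$ edges and destroys at least $r(S)\ge1$ reachable pairs. There are thus at most $R(G)$ steps, and the values $r(S)$ sum to at most $R(G)$. Deleting edges never decreases a distance, so every pair originally at distance at least $\ell$ is separated at the end.
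\end{proof}

\section{Short routings: Proof of Theorem~\ref{thm:flow}}\label{sec:flow}

The Markov chain in Lemma~\ref{lem:entropy} may join the start of one path to the end of another, which would change the demands. We now use the conditional independence of complementary arcs from~\cite{TT} instead, because it preserves the endpoints of every path (Lemma~\ref{lem:splice}). Paths have different lengths and no common layering, so we measure progress along them by an expected number of visited vertices (Lemma~\ref{lem:clock}). Combining the two lemmas gives the theorem.

\subsection{Routings of maximum entropy}

Fix a nonnegative demand for each ordered pair of distinct vertices. A \emph{routing} assigns weights $z(P)\ge0$ to paths, so that the $s$--$t$ paths have total weight equal to the demand of $(s,t)$, and every edge $e$ has load $f(e)=\sum_{P\ni e}z(P)\le1$. Its \emph{total length} is $\sum_Pz(P)|P|$.

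Assume that a routing exists. The routings of minimum total length form a nonempty compact set. Among them, fix one that maximizes $-\sum_Pz(P)\log z(P)$. Call $P$ \emph{active} if $z(P)>0$.

By linear programming duality, there are numbers $y_e\ge0$ and $\phi_{s,t}$ such that $\sum_{e\in P}(1+y_e)\ge\phi_{s,t}$ for every $s$--$t$ path $P$, with equality for active paths. Thus every active path is a shortest path for the positive lengths $\lambda_e=1+y_e$.

For distinct $u,v$, let $p(u,v)$ be the total weight of the paths that visit $u$ before $v$. Such a path has an \emph{inner part}, from $u$ to $v$, and an \emph{outer part}, consisting of its prefix up to $u$ and its suffix from $v$.

\begin{lemma}[Independence of inner and outer parts]\label{lem:splice}
Suppose $p(u,v)>0$. Choose a path that visits $u$ before $v$, with probability proportional to its weight. Then its inner and outer parts are independent.
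\end{lemma}

\begin{proof}
All inner parts of active paths are $\lambda$-shortest paths from $u$ to $v$. Combining any one of them with the outer part of an active path gives a $\lambda$-shortest walk. This walk has no repeated vertices, because $\lambda$ is positive.

We may therefore replace the joint distribution of the two parts by the product of its marginals, retaining total weight $p(u,v)$ and leaving all other paths unchanged. This preserves every edge load, and hence the total length. It also preserves the demands, since the outer part determines the endpoints. The quantity $-\sum_Pz(P)\log z(P)$ increases by $p(u,v)$ times the mutual information of the two parts. By maximality, that mutual information is zero.
\end{proof}

For edges $ab,cd$ and a vertex $v$, we also use the following total weights:
\begin{itemize}
\item $p(ab,cd)$, for paths that use $ab$ and later use $cd$;
\item $p(v,cd)$, for paths that use $cd$ and visit $v$ no later than $c$;
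\item $p(ab,v)$, for paths that use $ab$ and visit $v$ no earlier than $b$.
\end{itemize}
Let $Q=\{(ab,cd):p(ab,cd)>0\}$. We allow $b=c$, but every member of $Q$ has $a\ne c$ and $b\ne d$.

\begin{corollary}\label{cor:identity}
For every $(ab,cd)\in Q$,
$$
p(a,c)\,p(b,d)=\frac{p(a,cd)\,p(b,cd)}{p(ab,cd)}\cdot\frac{p(ab,c)\,p(ab,d)}{p(ab,cd)}.
$$
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:splice} to $(a,c)$. The events that the inner part starts with $ab$ and that the suffix starts with $cd$ are independent, so $p(ab,cd)p(a,c)=p(ab,c)p(a,cd)$. For $(b,d)$, use the events that the inner part ends with $cd$ and that the prefix ends with $ab$. They give $p(ab,cd)p(b,d)=p(b,cd)p(ab,d)$. Multiply the two identities.
\end{proof}

\subsection{An entropy inequality for paths of mixed lengths}

Put
$$
M=\sum_{(ab,cd)\in Q}p(ab,cd)=\sum_Pz(P)\binom{|P|}2.
$$
We may assume $M>0$. Let $\E$ denote expectation over $(ab,cd)\in Q$, chosen with probability $p(ab,cd)/M$.

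\begin{lemma}\label{lem:clock}
We have
$$
\E\log\frac{p(a,cd)\,p(b,cd)}{p(ab,cd)}\le2
\qquad\text{and}\qquad
\E\log\frac{p(ab,c)\,p(ab,d)}{p(ab,cd)}\le2.
$$
\end{lemma}

\begin{proof}
Reversing all edges interchanges the two assertions, so we prove the first. Fix an edge $e=cd$ with $f(e)>0$. Define a measure on the vertices by $\mu(v)=p(v,e)/f(e)$, and let $x(v)$ be the $\lambda$-distance from $v$ to $c$. Along an active path through $e$, the function $x$ decreases strictly until the path reaches $c$. Hence every level set of $x$ has $\mu$-measure at most $1$.

Let $m_e=\mu(V\setminus\{c\})$. This is the expected number of edges preceding $e$ on a random path through $e$, so $\sum_ef(e)m_e=M$. For $(ab,e)\in Q$, define
$$
g(ab,e)=\mu\{v:x(b)<x(v)\le x(a)\}.
$$
On an active path through $e$, the edges $ab$ preceding $e$ give disjoint intervals $(x(b),x(a)]$ in $(0,\infty)$. Their values of $g$ therefore sum to at most $m_e$. Thus $\sum_{ab}p(ab,e)g(ab,e)\le f(e)m_e$, and summing over $e$ gives
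\begin{equation}\label{eq:gap}
\E\,g\le1.
\end{equation}

Next fix both $e$ and $a\ne c$. List the values below $x(a)$ that $x$ takes on the support of $\mu$, in decreasing order. Let $\mu_1,\mu_2,\ldots\in(0,1]$ be the measures of the corresponding level sets, and put $s_i=\mu_1+\cdots+\mu_i$, with $s_0=0$. If $(ab,e)\in Q$, then $b$ lies in one of these sets, say the $i$th, and $g(ab,e)\ge s_{i-1}$. Since $u\le2(1-2^{-u})$ for $0\le u\le1$,
$$
\sum_{b:\,(ab,e)\in Q}\mu(b)\,2^{-g(ab,e)}
\le\sum_i\mu_i2^{-s_{i-1}}
\le2\sum_i\bigl(2^{-s_{i-1}}-2^{-s_i}\bigr)\le2.
$$
Multiply by $f(e)^2\mu(a)$ and sum over $a\ne c$ and over $e$. Since $G$ has no parallel edges and $f(e)\le1$, we obtain
$$
\sum_{(ab,e)\in Q}p(a,e)\,p(b,e)\,2^{-g(ab,e)}\le2\sum_ef(e)^2m_e\le2M.
$$
Jensen's inequality now gives
$$
\E\log\frac{p(a,e)\,p(b,e)\,2^{-g(ab,e)}}{p(ab,e)}\le\log\frac{2M}M=1.
$$
Adding~\eqref{eq:gap} proves the assertion.
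\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
By Corollary~\ref{cor:identity} and Lemma~\ref{lem:clock},
\begin{equation}\label{eq:upper}
\E\log p(a,c)+\E\log p(b,d)\le4.
\end{equation}
For fixed $(a,c)$, we have $\sum_{b,d}p(ab,cd)\le p(a,c)$, because a path determines the successors of $a$ and $c$. At most $R(G)$ pairs $(a,c)$ occur. By Jensen's inequality,
$$
\E\log\frac1{p(a,c)}
\le\log\Biggl(\frac1M\sum_{(ab,cd)\in Q}\frac{p(ab,cd)}{p(a,c)}\Biggr)
\le\log\frac{R(G)}M.
$$
The same bound holds for $(b,d)$, using predecessors. Together with~\eqref{eq:upper}, these give $2\log(M/R(G))\le4$, that is, $M\le4R(G)$.

If all pairs with positive demand are at distance at least $\ell$ and the total demand is $t$, then $M\ge t\binom\ell2$. This gives the last assertion.
\end{proof}

\section{Tightness and algorithmic consequences}\label{sec:consequences}

We first give layered examples showing that the order $n^2/\ell^2$ and the constant $\pi^2$ are optimal. We then apply the theorems to the total length of a routing, to edge-disjoint paths, and to multicuts.

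\subsection{Layered examples}

The first example is the usual one for the Even--Tarjan bound, with edges in both directions.

\begin{proposition}\label{prop:tight}
For $n\ge\ell+1\ge2$, there is an $n$-vertex digraph in which pairs at distance $\ell$ carry total flow $2\lfloor n/(\ell+1)\rfloor^2$. At least that many edges are needed to separate them.
\end{proposition}

\begin{proof}
Take $\ell+1$ layers of size $k=\lfloor n/(\ell+1)\rfloor$, and leave the remaining vertices isolated. Join consecutive layers completely in both directions. Spread $k^2$ units uniformly over the shortest paths from the first layer to the last, and another $k^2$ units in the opposite direction. By symmetry, every edge has load $1$. A separating set meets every flow path, so it has at least $2k^2$ edges.
\end{proof}

\begin{proposition}\label{prop:sine}
For every $\ell\ge1$ and $0<\kappa<4\sin^2\frac{\pi}{2\ell+4}$, there is a $\kappa$-robust acyclic digraph with two vertices at distance $\ell$. Consequently, the constant $\pi^2$ in Theorem~\ref{thm:sparse} is optimal.
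\end{proposition}

\begin{proof}
Put $\vartheta=\pi/(\ell+2)$ and $a_j=\sin((j+1)\vartheta)$ for $0\le j\le\ell$. Take layers of sizes $n_j=\lceil Ka_j\rceil$, with all edges from each layer to the next. For every reachable pair, spread one unit of flow uniformly over its paths. By symmetry, each edge from layer $i$ to layer $i+1$ has load $(\sum_{j\le i}n_j)(\sum_{k>i}n_k)/(n_in_{i+1})$.

Summing the sines gives
$$
\Bigl(\sum_{j\le i}a_j\Bigr)\Bigl(\sum_{k>i}a_k\Bigr)
=\frac{\cos^2(\vartheta/2)-\cos^2((i+3/2)\vartheta)}{4\sin^2(\vartheta/2)}
=\frac{a_ia_{i+1}}{4\sin^2(\vartheta/2)}.
$$
Thus all loads are at most $1/\kappa$ when $K$ is large. Every pair counted by $r(S)$ sends its unit of flow through the edges leaving $S$, so $r(S)\le e(S)/\kappa$. Finally, $4\sin^2(\vartheta/2)=(\pi^2-o(1))/\ell^2$.
\end{proof}

\begin{remark}[Leading constants]
The constant in Theorem~\ref{thm:sparse} is sharp, but we do not determine the best leading constants in the global bounds. For large $\ell$, the coefficient of $n^2/\ell^2$ lies between $2$ and $\pi^2$ for cuts, and between $2$ and $8$ for flows.
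\end{remark}

\subsection{Total length, disjoint paths, and multicuts}

\begin{corollary}[Total length]
Routable demands of total value $t>0$ in a simple unit-capacity digraph have a routing of total length at most $t+n\sqrt{8t}=O(n\sqrt t)$.
\end{corollary}

\begin{proof}
Let $\Lambda\ge t$ be the total length of the routing in Theorem~\ref{thm:flow}. By Cauchy--Schwarz, $\Lambda^2/t-\Lambda\le\sum_Pz(P)|P|(|P|-1)\le8n^2$. Hence $(\Lambda-t)^2\le\Lambda(\Lambda-t)\le8n^2t$. Also $t\le|E|\le n^2$.
\end{proof}

In the edge-disjoint paths problem, one must connect as many of the given pairs as possible by edge-disjoint paths. Its fractional relaxation sends at most one unit for each pair. The \emph{greedy algorithm} repeatedly chooses an unrouted pair of smallest finite distance in the current digraph, routes it on a shortest path, and deletes that path's edges. The following deduction is the one used in~\cite{CK}, with our flow bound inserted.

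\begin{corollary}[Greedy edge-disjoint paths]
If the greedy algorithm routes $g\ge1$ pairs in a simple digraph, then the fractional optimum is $O((ng)^{2/3})$. In particular, its approximation ratio is $O(n^{2/3})$.
\end{corollary}

\begin{proof}
Fix $\ell\ge2$, and consider the first moment at which no unrouted pair has a path of fewer than $\ell$ edges. At most $g$ pairs have been routed and at most $g(\ell-1)$ edges deleted. In a fractional solution, these pairs and edges account for at most $g\ell$ units. The remaining flow lies in the current digraph and joins pairs at distance at least $\ell$ there. By Theorem~\ref{thm:flow}, the total is at most $g\ell+8n^2/(\ell(\ell-1))$. Take $\ell=\lceil(n^2/g)^{1/3}\rceil+1$, noting that $g\le n^2$.
\end{proof}

\begin{corollary}[Multicuts]\label{cor:multicut}
Given source--sink pairs in a simple digraph, let $\nu\ge1$ be the maximum number of edge-disjoint paths each joining one of the pairs, where a pair may be used repeatedly. A set of $O((n\nu)^{2/3})$ edges separating all the pairs can be found in polynomial time. In particular, directed multicut with unit costs has an $O(n^{2/3}/\mathrm{opt}^{1/3})$-approximation.
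\end{corollary}

\begin{proof}
For a given $\ell$, delete the edges of a maximal edge-disjoint family of source--sink paths with fewer than $\ell$ edges, and then apply Theorem~\ref{thm:cut}. This separates all pairs using at most $\nu\ell+O(n^2/\ell^2)$ edges. Try every $\ell\le n$ and keep the smallest set. The choice $\ell=\lceil(n^2/\nu)^{1/3}\rceil$ gives the bound, and $\nu\le\mathrm{opt}$ gives the ratio.
\end{proof}

\begin{thebibliography}{KKN05}

\bibitem[BS26]{BS}
G.~Bodwin and L.~Samborska.
Improved upper bounds for the directed flow-cut gap.
arXiv:2604.03412, 2026.

\bibitem[CE06]{CE}
D.~Coppersmith and M.~Elkin.
Sparse sourcewise and pairwise distance preservers.
\emph{SIAM Journal on Discrete Mathematics} 20(2), 2006.

\bibitem[CK07]{CK}
C.~Chekuri and S.~Khanna.
Edge-disjoint paths revisited.
\emph{ACM Transactions on Algorithms} 3(4), 2007. Preliminary version in SODA 2003.

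\bibitem[CK09]{ChK}
J.~Chuzhoy and S.~Khanna.
Polynomial flow-cut gaps and hardness of directed cut problems.
\emph{Journal of the ACM} 56(2), 2009.

\bibitem[CT06]{CT}
T.~M.~Cover and J.~A.~Thomas.
\emph{Elements of Information Theory}. Second edition, Wiley, 2006.

\bibitem[ET75]{ET}
S.~Even and R.~E.~Tarjan.
Network flow and testing graph connectivity.
\emph{SIAM Journal on Computing} 4(4), 1975.

\bibitem[FKS10]{FKS}
J.~Fox, P.~Keevash, and B.~Sudakov.
Directed graphs without short cycles.
\emph{Combinatorics, Probability and Computing} 19(2), 2010.

\bibitem[GY95]{GY}
Z.~Galil and X.~Yu.
Short length versions of Menger's theorem.
In \emph{STOC}, 1995.

\bibitem[HL06]{HL}
M.~T.~Hajiaghayi and T.~Leighton.
On the max-flow min-cut ratio for directed multicommodity flows.
\emph{Theoretical Computer Science} 352, 2006.

\bibitem[KKN05]{KKN}
Y.~Kortsarts, G.~Kortsarz, and Z.~Nutov.
Greedy approximation algorithms for directed multicuts.
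\emph{Networks} 45(4), 2005.

\bibitem[KL98]{KL}
D.~R.~Karger and M.~S.~Levine.
Finding maximum flows in undirected graphs seems easier than bipartite matching.
In \emph{STOC}, 1998.

\bibitem[TT26]{TT}
Z.~Tan and T.~Teske.
Metric testing: A characterization of one-sided testability.
arXiv:2611.01346, 2026.

\bibitem[VV04]{VV}
K.~Varadarajan and G.~Venkataraman.
Graph decomposition and a greedy algorithm for edge-disjoint paths.
In \emph{SODA}, 2004.

\end{thebibliography}

\end{document}
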